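\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{ubertheorem}{Nielsen--Thurston \"Ubertheorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Teich}{Teich}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\p}[1]{\bigskip\noindent\emph{#1.}}

\title{The Nielsen--Thurston \"Ubertheorem via minimal displacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Belk--Margalit--Winarski that combines the Nielsen--Thurston classification with Thurston's characterization of rational maps. It rests on one statement, valid in every degree: if there is no strong reduction system, then the pullback map attains its minimal displacement. We also correct the uniqueness clause of the theorem in one borderline case.
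\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Nielsen--Thurston \"Ubertheorem of Belk, Margalit, and Winarski \cite{BMW}, which sorts the branched self-covers of a marked surface into three types. In degree one it is the Nielsen--Thurston classification of mapping classes \cite{FLP,Bers}. In higher degree it contains Thurston's characterization of rational maps \cite{DH} and the extension of that result to extra marked points \cite{BCT}. It also includes the exceptional maps that those theorems leave out, namely the self-covers of the torus and their hyperelliptic quotients. We give a proof in which a single argument, about two pages long, produces the three types in all of these cases at once.

\subsection{The \"Ubertheorem}
Let $\Sigma=(S,P)$, where $S$ is a closed, connected, oriented surface and $P\subset S$ is finite. A \emph{dynamical branched cover} of $\Sigma$ is an orientation-preserving branched cover $f\colon S\to S$ such that $P$ contains both $f(P)$ and the critical values. Throughout, $d$ is the degree of $f$ and $P_0\subseteq P$ is its post-critical set. Isotopies fix $P$ unless we say otherwise. The maps \emph{isotopic} to $f$ are the maps $f\circ h$, where $h$ is a homeomorphism isotopic to the identity.

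\p{Strong reduction systems}
A simple closed curve in $S\setminus P$ is \emph{essential} if it bounds no disk with at most one marked point. A \emph{curve} is an isotopy class of these, and a \emph{multicurve} is a set of curves with disjoint representatives. For a curve $\beta$ put
\[
f^*\beta=\sum_\delta \frac{\delta}{\deg(f|\delta)},
\]
where $\delta$ runs over the essential components of $f^{-1}(\beta)$. By linearity $f^*$ acts on \emph{labeled multicurves}, the nonnegative combinations $w=\sum w(\gamma)\gamma$ supported on a multicurve. A \emph{strong reduction system} is a labeled multicurve $w\neq 0$ with $f^*w\geq w$. If one exists, $f$ is \emph{strongly reducible}.

\p{Geometric maps}
We call $f$ \emph{holomorphic} if it preserves some complex structure on $S$. We call it \emph{pseudo-Anosov} if there are a number $\lambda>1$ and transverse measured foliations $\F^+,\F^-$, with all 1-pronged singularities in $P$, such that
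\[
f^*\F^+=\lambda\sqrt d\,\F^+\qquad\text{and}\qquad f^*\F^-=\lambda^{-1}\sqrt d\,\F^-.
\]
Finally, $f$ is \emph{affine exceptional} if $d>1$ and $f$ is induced by an affine map of $\R^2$ under some identification $S=\R^2/G$. Here $G$ is either a lattice of translations or the group generated by such a lattice and $z\mapsto -z$. In the theorem, each of these terms applies to $f$ when it applies to some map isotopic to $f$.

\begin{ubertheorem}
Every dynamical branched cover $f\colon\Sigma\to\Sigma$ is
\begin{enumerate}
\item holomorphic,
\item strongly reducible, or
\item pseudo-Anosov.
\end{enumerate}
Moreover, the following statements hold.
\begin{enumerate}[label=(\alph*)]
\item If $d>1$ and $f$ has types (1) and (2), then $f$ is affine exceptional.
\item If $d>1$ and $f$ has type (3), then $f$ is affine exceptional.
\item If $d=1$, then $f$ cannot have both types (2) and (3).
\item If $d>1$ and $f$ has type (1) but is not affine exceptional, then its complex structure is unique up to isotopy.
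\item If $f$ has type (3), then $(\F^+,\F^-)$ is unique up to isotopy and rescaling of the two measures. When $\lambda=\sqrt d$, the isotopy is only required to fix $P_0$.
\end{enumerate}
\end{ubertheorem}

\p{An example of non-uniqueness}
The last sentence of (e) is absent from \cite{BMW}. It matters only for affine exceptional maps that have an eigenvalue $\pm1$ and marked points outside $P_0$, and the theorem is false without it. Indeed, let $f(x,y)=(2x,y)$ on $\R^2/\Z^2$, with $P=\{(0,0),(0,\frac12)\}$. For every positive smooth function $\rho$ on $\R/\Z$, the pair $(|dx|,\rho(y)|dy|)$ makes $f$ pseudo-Anosov with $\lambda=\sqrt2$. The horizontal leaves through $P$ cut the torus into two annuli. The ratio of their heights depends on $\rho$, and it is unchanged by rescaling and by isotopies that fix $P$.

\subsection{The method}
Let $\sigma$ be the pullback map of $f$ on Teichm\"uller space. Like Bers \cite{Bers} and Belk--Margalit--Winarski, we try to minimize the displacement $\dist(X,\sigma X)$. A minimum makes $f$ holomorphic or pseudo-Anosov. The difficulty is that a minimizing sequence may leave every compact subset of moduli space.

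Our main observation is that such a sequence can be repaired. Applying $\sigma$ does not increase displacement. If $f$ is not strongly reducible, then every orbit enters a compact subset of moduli space that depends \emph{only on a bound for the displacement}. So we move each term of the sequence forward along its own orbit until it lands in that set. The new sequence is still minimizing, and compactness gives a minimum.

\p{Comparison to earlier proofs}
For $d>1$, the proofs in \cite{DH,BCT,BMW} follow a single orbit and rely on strict contraction of an iterate of $\sigma$. This fails for homeomorphisms and for exceptional maps, which therefore need their own arguments. Selinger \cite{Sel} proves Thurston's characterization by first extending $\sigma$ to augmented Teichm\"uller space, and Selinger--Yampolsky \cite{SY} treat the marked exceptional maps of the sphere. The only previous proof of the whole statement that we know is the one in \cite{BMW}. Ours is simpler in four respects.
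\begin{enumerate}
\item We never use strict contraction. This removes the count of stable marked points and the analysis of contracting orbits \cite[Propositions 2.1, 3.1(2), and 4.2]{BMW}.
\item We prove the trichotomy without distinguishing $d=1$ from $d>1$, or exceptional maps from the others. This removes the product decomposition of Teichm\"uller space and the case analysis built on it \cite[Section 6]{BMW}.
\item We estimate directly on the set of short curves, so the trichotomy needs no construction of a stable multicurve \cite[Lemma 5.1]{BMW}.
\item We obtain (a) from (d) by a Dehn twist. This replaces the extremal problem of Jenkins, which is used in \cite[Theorem 4.1]{DH} and \cite[Appendix A]{BMW}.
\end{enumerate}

Several ingredients are inherited, although we prove them here. Lemma~\ref{lem:annuli} is a form of Thurston's estimate \cite[Theorem 7.1]{DH}; compare \cite[Lemma 5.3]{BMW}. Iterating it a uniformly bounded number of times is the method of \cite[Section 8]{DH}, also used in \cite{BCT,BMW}. The compactness step follows \cite[Lemma 5.2]{DH} and \cite[Proposition 4.1]{BMW}. The midpoint argument in Section~\ref{sec:existence} is due to Bers and was carried to higher degree in \cite{BMW}. It is well known that an invariant labeled multicurve gives a twist commuting with $f$; see \cite{Pil}. Rigidity statements close to Proposition~\ref{prop:higher} appear in \cite{SY,RSY}.

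The proof of the trichotomy quotes only the textbook facts listed in Section~\ref{sec:teich}. Statement (c) and the degree one case of (e) are classical, and \cite{BMW} takes them from \cite{FM,FLP}. We instead deduce them from general theorems on measured foliations, which are used nowhere else in the paper.

\subsection{Overview of the paper}
Section~\ref{sec:teich} collects background. Section~\ref{sec:min} shows that the minimal displacement is attained, and Section~\ref{sec:existence} deduces the trichotomy. We prove (a), (b), and (d) in Section~\ref{sec:rigid}, and (c) and (e) in Section~\ref{sec:foliations}.

\section{Teichm\"uller space and pullback}
\label{sec:teich}

In this section we state the standard facts that we need and draw one consequence, Lemma~\ref{lem:corner}. References for the facts are \cite[Chapters 11--13]{FM}, \cite{Hub}, and \cite[Sections 6--7]{DH}.

A sphere with at most three marked points has one complex structure up to isotopy, no curves, and no foliations of the allowed kind. The theorem is immediate there, so we exclude this case from now on. In this section and the next we also exclude the unmarked torus. Thus $\chi(S\setminus P)<0$.

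\p{The pullback map}
The points of $\Teich(\Sigma)$ are the isotopy classes $[J]$ of complex structures on $S$. The distance from $[J]$ to $[J']$ is the infimum of $\frac12\log K(h)$ over quasiconformal maps $h\colon(S,J)\to(S,J')$ isotopic to the identity, where $K$ denotes dilatation. Lifting the isotopy through $f$ gives a map $(S,f^*J)\to(S,f^*J')$ that is isotopic to the identity and has the same dilatation as $h$. Hence $\sigma[J]=[f^*J]$ defines a 1-Lipschitz map $\sigma$, which depends only on the isotopy class of $f$. It follows that the \emph{displacement}
\[
\tau(X)=\dist(X,\sigma X)
\]
is 2-Lipschitz and satisfies $\tau(\sigma X)\leq\tau(X)$.

\p{Flat structures}
A \emph{flat structure} on $S$ is a complex structure together with a nonzero meromorphic quadratic differential $q$ whose poles are simple. We write $[q]$ for the underlying point of $\Teich(\Sigma)$. Away from the zeros and poles there are natural coordinates $z=x+iy$ in which $q=dz^2$. Let $q_t$ be the flat structure with natural coordinates $e^tx+ie^{-t}y$. It has the same area and cone angles as $q$, and $f^*(q_t)=(f^*q)_t$.

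If the poles of $q$ lie in $P$, we call $q$ a flat structure \emph{on $\Sigma$}. Through $q\mapsto(|dx|,|dy|)$, these correspond to the transverse pairs of measured foliations with 1-pronged singularities in $P$. So $f$ is pseudo-Anosov, with $\lambda=e^t$, exactly when $f^*q=d\cdot q_t$ for some such $q$ and some $t>0$.

\p{Standard facts}
For $X\in\Teich(\Sigma)$ and a curve $\gamma$, let $\ell_X(\gamma)$ be the geodesic length of $\gamma$ in the complete hyperbolic metric on $S\setminus P$. Put $\mu_X(\gamma)=\pi/\ell_X(\gamma)$ and $\mu(X)=\max_\gamma\mu_X(\gamma)$. The group $\PMod(\Sigma)$ of mapping classes fixing $P$ pointwise acts isometrically on $\Teich(\Sigma)$ by pullback.

\begin{enumerate}[label=(F\arabic*)]
\item\label{teich} \emph{Teichm\"uller's theorems.} If $q$ is a flat structure on $\Sigma$, then $\dist([q_s],[q_t])=|s-t|$, and the identity is the only map $(S,q_s)\to(S,q_t)$ of least dilatation in its isotopy class. Given $J$, every point other than $[J]$ is $[q_t]$ for some $t>0$ and some such $q$ with complex structure $J$.
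\item\label{proper} \emph{Proper discontinuity.} Given $X$, $Y$, and $R$, only finitely many $g\in\PMod(\Sigma)$ satisfy $\dist(X,g^*Y)\leq R$.
\item\label{mumford} \emph{Mumford's criterion.} Each set $\{X:\mu(X)\leq C\}$ is compact modulo $\PMod(\Sigma)$.
\item\label{wolpert} \emph{Wolpert's inequality.} We have $\mu_Y(\gamma)\leq e^{2\dist(X,Y)}\mu_X(\gamma)$.
\end{enumerate}
The last two facts hold on every complete hyperbolic surface of finite area. The modulus of an annulus is the ratio of height to circumference in its cylinder model.
\begin{enumerate}[label=(F\arabic*),resume]
\item\label{short} \emph{Short geodesics.} For a universal $\epsilon>0$, the primitive closed geodesics shorter than $\epsilon$ are simple and pairwise disjoint.
\item\label{collar} \emph{The collar lemma and Gr\"otzsch's inequality.} A simple closed geodesic of length $\ell$ is the core of an embedded annulus of modulus at least $\pi/\ell-1$. Disjoint annuli homotopic to it have total modulus at most $\pi/\ell$.
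\end{enumerate}

The next lemma says that a shortest path has no corner. It allows poles outside $P$, so we can apply it to pullbacks.

\begin{lemma}
\label{lem:corner}
Let $q$ and $q'$ be flat structures on $S$ with the same complex structure, and let $t>0$. If $\dist([q_{-t}],[q'_t])\geq2t$, then $q'$ is a positive constant multiple of $q$.
\end{lemma}

\begin{proof}
The identity map $(S,q_{-t})\to(S,q'_t)$ is a stretch in the horizontal direction of $q$ followed by a stretch in the horizontal direction of $q'$, each of dilatation $e^{2t}$. Its pointwise dilatation is at most $e^{4t}$, with equality only where the two directions agree. By hypothesis it has least dilatation in its isotopy class, and this least value is $e^{4t}$. By \ref{teich}, its pointwise dilatation is then equal to $e^{4t}$ off a finite set. So the meromorphic function $q'/q$ is positive off a finite set, and hence is constant.
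\end{proof}

\section{The minimal displacement is attained}
\label{sec:min}

This section is devoted to the following proposition, which is the heart of the proof.

\begin{proposition}
\label{prop:min}
If $f$ is not strongly reducible, then $\tau$ attains its infimum on $\Teich(\Sigma)$.
\end{proposition}

We need two lemmas. The first controls one step of an orbit, and the second controls the whole orbit.

\p{Transition matrices}
For any multicurve $\Gamma$, let $M_\Gamma$ be the matrix whose $(\gamma,\beta)$ entry, for $\gamma,\beta\in\Gamma$, is the coefficient of $\gamma$ in $f^*\beta$. We assume no invariance of $\Gamma$. Write $\mu_X(\Gamma)$ for the vector $(\mu_X(\gamma))_{\gamma\in\Gamma}$.

\begin{lemma}
\label{lem:annuli}
Let $B\geq\pi/\epsilon$ and put $b=(d|P|+1)B+1$. If $\Gamma$ is a multicurve and $\mu_X(\beta)\leq B$ for all curves $\beta\notin\Gamma$, then
\[
\mu_{\sigma X}(\Gamma)\leq M_\Gamma\,\mu_X(\Gamma)+(b,\dots,b).
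\]
\end{lemma}

\begin{proof}
Let $X=[J]$, and let $Z$ be the surface $S\setminus f^{-1}(P)$ with the complex structure $f^*J$. The covering $f\colon Z\to(S\setminus P,J)$ is a local isometry of hyperbolic metrics.

Fix $\gamma\in\Gamma$. By \ref{collar}, the surface $(S\setminus P,f^*J)$ contains an annulus homotopic to $\gamma$ of modulus at least $\mu_{\sigma X}(\gamma)-1$. View it as a cylinder and cut it along the horizontal circles that meet $f^{-1}(P)$. We obtain at most $d|P|+1$ disjoint annuli in $Z$ with the same total modulus. Their cores are essential in $S\setminus P$, so each is isotopic in $Z$ to a simple closed geodesic. Let $\Delta$ be the set of these geodesics. Applying \ref{collar} in $Z$ gives
\[
\mu_{\sigma X}(\gamma)-1\leq\sum_{\delta\in\Delta}\frac{\pi}{\ell_Z(\delta)}.
\]

The terms that are at most $B$ contribute at most $b-1$. For any other term, $\ell_Z(\delta)<\epsilon$, so by \ref{short} the image of $\delta$ is a simple closed geodesic $\beta$. Thus $\delta$ is a component of $f^{-1}(\beta)$ that is isotopic to $\gamma$ in $S\setminus P$, and
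\[
B<\frac{\pi}{\ell_Z(\delta)}=\frac{\mu_X(\beta)}{\deg(f|\delta)}.
\]
In particular $\beta\in\Gamma$. These terms therefore add up to at most the $\gamma$ entry of $M_\Gamma\,\mu_X(\Gamma)$.
\end{proof}

\p{Returning to a compact set}
The point of the next lemma is that $C$ does not depend on $X$.

\begin{lemma}
\label{lem:return}
Suppose that $f$ is not strongly reducible. For each $D>0$ there is a $C$ such that every $X$ with $\tau(X)\leq D$ has an iterate with $\mu(\sigma^nX)\leq C$.
\end{lemma}

\begin{proof}
Every $M_\Gamma$ has spectral radius less than 1. Otherwise the Perron--Frobenius theorem would give a nonzero $w\geq0$ with $f^*w\geq M_\Gamma w\geq w$. Only finitely many matrices occur as $M_\Gamma$, because $|\Gamma|$ is bounded and each entry is a sum of at most $d$ numbers from $\{1,\frac12,\dots,\frac1d\}$. So there is an $m\geq 1$ with $\|M_\Gamma^m\|\leq\frac12$ for all $\Gamma$, where we use the operator norm for the sup norm. Put $B=e^{2mD}\pi/\epsilon$, let $b$ be as in Lemma~\ref{lem:annuli}, and put
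\[
c=B+b\,\max_\Gamma\sum_{k=0}^{m-1}\|M_\Gamma^k\|.
\]

Suppose $\tau(X)\leq D$. By \ref{short}, the curves shorter than $\epsilon$ on $X$ form a multicurve $\Gamma$, possibly empty. For $0\leq k\leq m$ we have $\dist(X,\sigma^kX)\leq mD$, so \ref{wolpert} gives $\mu_{\sigma^kX}(\beta)\leq B$ for all $\beta\notin\Gamma$. We may therefore apply Lemma~\ref{lem:annuli} $m$ times with this same $\Gamma$. Together with the bound $B$ for the curves outside $\Gamma$, this gives
\[
\mu(\sigma^mX)\leq\tfrac12\mu(X)+c.
\]
Since $\tau(\sigma^mX)\leq D$, we can repeat the estimate to get $\mu(\sigma^{jm}X)\leq2^{-j}\mu(X)+2c$ for all $j$. Take $C=2c+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:min}]
Choose $X_n$ with $\tau(X_n)\to\inf\tau$. Replacing $X_n$ by an iterate does not increase $\tau$, so by Lemma~\ref{lem:return} we may assume that $\mu(X_n)$ is bounded. By \ref{mumford}, after passing to a subsequence, there are a point $Y$ and homeomorphisms $g_n$ fixing $P$ pointwise with $\dist(X_n,g_n^*Y)\to0$. As $\tau$ is Lipschitz, $\tau(g_n^*Y)\to\inf\tau$.

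Each $g_nf$ is a degree $d$ cover of $S$, branched only over $P$, with a distinguished point $p$ above $f(p)$ for every $p\in P$. There are finitely many such objects up to isomorphism, since $\pi_1(S\setminus P)$ is finitely generated. Along a further subsequence we thus have $g_nf=g_1fk_n$ for homeomorphisms $k_n$ fixing $P$ pointwise. Replacing $Y$ by $g_1^*Y$ and $g_n$ by $g_1^{-1}g_n$, we get $g_nf=fk_n$. Hence
\[
\tau(g_n^*Y)=\dist(g_n^*Y,\,k_n^*\sigma Y)=\dist\bigl(Y,\,(k_ng_n^{-1})^*\sigma Y\bigr).
\]
By \ref{proper}, this bounded sequence takes finitely many values. One of them must be $\inf\tau$.
\end{proof}

\section{Proof of the \"Ubertheorem: The three types}
\label{sec:existence}

We now combine Proposition~\ref{prop:min} with Lemma~\ref{lem:corner}.

\begin{proof}[Proof of the trichotomy]
If $\Sigma$ is the unmarked torus, we isotope $f$ to fix a point and mark that point. Each of the three conclusions survives when the point is forgotten. Indeed, essential curves remain essential, and a quadratic differential on a torus cannot have a simple pole as its only pole. So we may assume $\chi(S\setminus P)<0$.

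Suppose that $f$ is not strongly reducible. By Proposition~\ref{prop:min}, the function $\tau$ has a minimum value $t$, attained at some $X$. If $t=0$, then $\sigma X=X$, which says that $f$ is isotopic to a holomorphic map.

If $t>0$, use \ref{teich} to write $X=[q]$ and $\sigma X=[q_t]$, with $q$ a flat structure on $\Sigma$. After an isotopy of $f$, the flat structures $q_t$ and $f^*q$ have the same complex structure. Minimality of $t$, applied at the midpoint $[q_{t/2}]$, gives
\[
\dist\bigl([(q_t)_{-t/2}],[(f^*q)_{t/2}]\bigr)=\tau([q_{t/2}])\geq t.
\]
By Lemma~\ref{lem:corner}, $f^*q$ is a positive multiple of $q_t$. Comparing areas, we find $f^*q=d\cdot q_t$. So $f$ is pseudo-Anosov.
\end{proof}

\section{Proof of the \"Ubertheorem: Rigidity in higher degree}
\label{sec:rigid}

In this section we prove (a), (b), and (d). All three come from the next proposition, whose case $t>0$ is statement (b).

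\begin{proposition}
\label{prop:affine}
Suppose that $d>1$ and $f^*q=d\cdot q_t$ for some flat structure $q$ and some $t\geq0$. Then $f$ is affine exceptional. More precisely, $(S,q)$ is a quotient $(\R^2,dz^2)/G$, the quotient map is branched exactly over $P_0$, and $f$ lifts to an affine map with linear part $\pm\sqrt d\diag(e^t,e^{-t})$.
\end{proposition}

\begin{proof}
The cone angles $\theta$ of $q$ satisfy
\begin{equation}
\label{eq:angle}
\theta(z)=\deg_z(f)\,\theta(f(z)).
\end{equation}
So the finite set $V=\{\theta>2\pi\}$ contains $f^{-1}(V)$, and
\[
\sum_V\theta\ \geq\sum_{f^{-1}(V)}\theta\ =\ d\sum_V\theta.
\]
Hence $V$ is empty, that is, $q$ has no zeros. By Gauss--Bonnet, either $S$ is a flat torus, or $S$ is a sphere and $q$ has four poles. In the second case the double cover branched over the poles is a flat torus with deck involution $z\mapsto-z$. In both cases we obtain a quotient map $\wp\colon\R^2\to\R^2/G=S$ with $\wp^*q=dz^2$.

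By \eqref{eq:angle}, the map $f\wp$ has local degree 2 above the poles and 1 elsewhere, just as $\wp$ does. The two maps are thus universal covers of the same orbifold, so $f\wp=\wp F$ for a homeomorphism $F$. The equation $f^*q=d\cdot q_t$ says that $F$ is affine with the stated linear part.

Finally, \eqref{eq:angle} shows that every post-critical point is a pole. It also shows that each $f^n$-preimage of a pole is a pole or a critical point of $f^n$. Taking $d^n>4$, we see that every pole is post-critical.
\end{proof}

For (a) and (d), let $d>1$ and let $f$ be holomorphic for $J$. A holomorphic self-map of a torus is affine, so we may assume that $S$ is not a torus. The facts of Section~\ref{sec:teich} then apply. Put $X=[J]$.

\begin{proof}[Proof of (d)]
Suppose that $\sigma$ has a fixed point other than $X$. Write it as $[q_t]$ as in \ref{teich}. Both $q$ and $f^*q$ have complex structure $J$, and the point $[(f^*q)_t]=\sigma[q_t]=[q_t]$ is at distance $2t$ from $[q_{-t}]$. Lemma~\ref{lem:corner} and a comparison of areas give $f^*q=d\cdot q$. By Proposition~\ref{prop:affine}, $f$ is affine exceptional.
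\end{proof}

\begin{proof}[Proof of (a)]
Let $w$ be a strong reduction system. By (d), it is enough to find a second fixed point of $\sigma$.

We first replace $w$ by a labeled multicurve that $f^*$ fixes. After scaling $w$ down, we can find disjoint annuli in $(S\setminus P,J)$, one for each curve $\gamma$ in its support, with moduli $w(\gamma)$. Their preimages under $f^n$ are again disjoint annuli in this surface. Passing to a cover of degree $k$ divides the modulus by $k$, so the preimages homotopic to a curve $\gamma$ have total modulus $w_n(\gamma)$, where $w_n=(f^*)^nw$. By \ref{collar}, $w_n(\gamma)\leq\mu_X(\gamma)$.

The sequence $w_n$ is nondecreasing, so its supports are nested multicurves and eventually equal a fixed $\Gamma$. Thus $f^*$ preserves $\R^\Gamma$, and $w_n$ converges to a fixed vector with positive entries. Since $M_\Gamma$ is rational, there is also a fixed vector $u$ whose entries are positive integers divisible by $d!$.

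Let $T=\prod_{\beta\in\Gamma}T_\beta^{u(\beta)}$, where $T_\beta$ is the Dehn twist about $\beta$. Then $Tf=fT'$, where $T'$ twists $u(\beta)/\deg(f|\delta)$ times about each component $\delta$ of each $f^{-1}(\beta)$. Twists about inessential components are isotopic to the identity, so $f^*u=u$ implies that $T'$ is isotopic to $T$. Hence
\[
\sigma(T^*X)=T^*(\sigma X)=T^*X.
\]
As $T$ has infinite order in $\PMod(\Sigma)$, we have $T^*X\neq X$ by \ref{proper}.
\end{proof}

\section{Proof of the \"Ubertheorem: The invariant foliations}
\label{sec:foliations}

It remains to prove (c) and (e). Throughout this section, $f$ and $f'$ are isotopic pseudo-Anosov maps, with flat structures $q$ and $q'$ on $\Sigma$ and with constants $\lambda\leq\lambda'$.

\p{Degree one}
For a measured foliation $\F$ and a curve $\gamma$, let $i(\gamma,\F)$ be the infimum of the transverse measures of representatives of $\gamma$. Two foliations are \emph{equivalent} if these numbers agree for all $\gamma$. We use two general facts, both elementary on the unmarked torus.

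\begin{enumerate}[label=(F\arabic*),start=7]
\item\label{hm} For any complex structure, each measured foliation on $\Sigma$ is equivalent to $|dv|=|\mathrm{Re}\sqrt\varphi|$ for a meromorphic quadratic differential $\varphi$ whose poles are simple and lie in $P$. This representative minimizes the Dirichlet integral $\int|\nabla v|^2$ in its equivalence class \cite{HM,Ga}.
\item\label{gm} A flat structure on $\Sigma$ is determined up to isotopy by the equivalence classes of $|dx|$ and $|dy|$. Moreover $i(\gamma,|dx|)+i(\gamma,|dy|)>0$ for every curve $\gamma$ \cite{GM}.
\end{enumerate}

\begin{proposition}
\label{prop:one}
If $d=1$, then $f$ is not strongly reducible, and the pairs of foliations of $q$ and $q'$ agree up to isotopy and rescaling.
\end{proposition}

\begin{proof}
A homeomorphism permutes the curves of any strong reduction system, so some power of it fixes a curve $\gamma$. That power multiplies $i(\gamma,|dx|)$ and $i(\gamma,|dy|)$ by factors other than 1. Both numbers therefore vanish, contrary to \ref{gm}.

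For uniqueness, apply \ref{hm} to the foliation $|dx'|$ of $q'$ and the complex structure of $q$. The resulting $|dv|$ is equivalent to $f^*|dv|/\lambda'$, because $f$ is isotopic to $f'$. Comparing Dirichlet integrals in the natural coordinates of $q$ gives
\[
\int\bigl(v_x^2+v_y^2\bigr)\leq\frac1{(\lambda')^2}\int\bigl(\lambda^2v_x^2+\lambda^{-2}v_y^2\bigr).
\]
Since $1<\lambda\leq\lambda'$, this forces $v_y=0$. The meromorphic function $\varphi/q=(v_x-iv_y)^2$ is then real, hence constant. So $|dx'|$ is equivalent to a multiple of $|dx|$. The same argument for the inverse maps shows that $|dy'|$ is equivalent to a multiple of $|dy|$. Now apply \ref{gm}.
\end{proof}

\p{Higher degree}
Here Proposition~\ref{prop:affine} lets us work in the plane. We use the standard fact that a homeomorphism between flat tori, or between flat spheres with four poles and no zeros that matches the poles, is isotopic relative to the poles to an affine map \cite[Section 2.2]{FM}.

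\begin{proposition}
\label{prop:higher}
If $d>1$, then $\lambda=\lambda'$, and some homeomorphism $g$, isotopic to the identity relative to $P_0$, carries the foliations of $q$ to multiples of those of $q'$. If $\lambda\neq\sqrt d$, then $g$ can be chosen isotopic to the identity relative to $P$.
\end{proposition}

\begin{proof}
Let $\wp,\wp'\colon\R^2\to S$ be the quotient maps for $q$ and $q'$, and let $\Lambda$ be the lattice of deck translations of $\wp$. We say that a map $E$ of the plane \emph{covers} a map $e$ of $S$ if $\wp'E=e\wp$.

Choose an isotopy relative to $P_0$ from an affine map $g\colon(S,q)\to(S,q')$ to the identity. Cover it by an isotopy $H_s$, $0\leq s\leq1$, and put $H=H_1$. Write $f=f'k$ with $k$ isotopic to the identity relative to $P$. Lifting this second isotopy from $H$, we reach a map $K$ that covers $k$. The map $H_0$ is affine, and the differences $H_s-H_0$ and $K-H_0$ are $\Lambda$-periodic, hence uniformly bounded.

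Let $F$ be a lift of $f$ through $\wp$. Then $F'=HFK^{-1}$ is a lift of $f'$ through $\wp'$. Let $A$, $A'$, and $L$ be the linear parts of the affine maps $F$, $F'$, and $H_0$. From $HF=F'K$ and boundedness we get $LA=A'L$. The form of $A$ and $A'$ given by Proposition~\ref{prop:affine} now shows that $A=A'$ and that $L$ is diagonal. This proves the first statement.

Now suppose $\lambda\neq\sqrt d$, so that $A$ has no eigenvalue of modulus 1. Choose affine coordinates in the two planes so that $F=F'=A$ and $L=I$. Then $K=A^{-1}HA$. Put $\tilde P=\wp^{-1}(P)$, and note that $A\tilde P\subseteq\tilde P$ and $A\Lambda\subseteq\Lambda$. We show in three steps that the isotopy can be made to fix $P$.

\medskip
\noindent\emph{Step 1: the marked points return to their places.}
On $\tilde P$ we have $K=H$, so $HA=AH$ there. For $p\in\tilde P$, the vectors $A^n(Hp-p)=H(A^np)-A^np$ therefore take only finitely many values, by periodicity. Hence $Hp=p$. On the sphere it follows that the translation $H_0$ is the identity, since it agrees with $H$ above $P_0$. On the torus we arrange the same by starting the isotopy with a path of translations, which changes $g$ by a translation.

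\medskip
\noindent\emph{Step 2: the sets $A^n\tilde P$ become sparse.}
Each $p\in\tilde P$ satisfies $(A^i-A^j)p\in\Lambda$ for some $i\neq j$, so $\tilde P$ lies in a lattice $\Lambda_1=\frac1N\Lambda$. The intersection $W$ of the nested lattices $A^n\Lambda_1$ satisfies $AW=W$. It cannot have rank 2, since $\det A=d>1$. It cannot have rank 1, since $A$ has no eigenvalue $\pm1$. So $W=0$. Let $U$ be an open round disk centered at $0$ that contains all the vectors $H_s(z)-z$, and fix $n$ with $A^n\Lambda_1\cap2U=\{0\}$. The ellipses $p+A^{-n}U$, for $p\in\tilde P$, are then pairwise disjoint. They project under $\wp'$ to disjoint disks, one about each marked point.

\medskip
\noindent\emph{Step 3: the marked points do not braid.}
Since $A^{-1}HA=K$, the operation $E\mapsto A^{-1}EA$ is the expression in the plane of lifting isotopies through $f$. It takes isotopies relative to $P$ to isotopies relative to $P$. By induction, $A^{-n}HA^n$ covers a map $h$ isotopic to the identity relative to $P$, and $A^{-n}H_sA^n$ covers an isotopy from $g$ to $h$. During the latter, each marked point traces a loop inside its own disk from Step~2. The braid traced by $P$ is thus trivial, and by isotopy extension $g$ is isotopic to $h$ relative to $P$.
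\end{proof}

Propositions~\ref{prop:one} and~\ref{prop:higher} give (c) and (e), which completes the proof of the \"Ubertheorem.

\begin{thebibliography}{99}

\bibitem{BMW} J.~Belk, D.~Margalit, and R.~R. Winarski, \emph{Thurston's theorem and the Nielsen--Thurston classification via Teichm\"uller's theorems}, arXiv:2309.06993.

\bibitem{Bers} L.~Bers, \emph{An extremal problem for quasiconformal mappings and a theorem by Thurston}, Acta Math. \textbf{141} (1978), 73--98.

\bibitem{BCT} X.~Buff, G.~Cui, and L.~Tan, \emph{Teichm\"uller spaces and holomorphic dynamics}, Handbook of Teichm\"uller Theory, Vol.~IV, European Mathematical Society, 2014.

\bibitem{DH} A.~Douady and J.~H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993), 263--297.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

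\bibitem{FLP} A.~Fathi, F.~Laudenbach, and V.~Po\'enaru, \emph{Thurston's Work on Surfaces}, Princeton University Press, 2012.

\bibitem{Ga} F.~P. Gardiner, \emph{Measured foliations and the minimal norm property for quadratic differentials}, Acta Math. \textbf{152} (1984), 57--76.

\bibitem{GM} F.~P. Gardiner and H.~Masur, \emph{Extremal length geometry of Teichm\"uller space}, Complex Variables Theory Appl. \textbf{16} (1991), 209--237.

\bibitem{Hub} J.~H. Hubbard, \emph{Teichm\"uller Theory and Applications to Geometry, Topology, and Dynamics}, Vol.~1, Matrix Editions, 2006.

\bibitem{HM} J.~H. Hubbard and H.~Masur, \emph{Quadratic differentials and foliations}, Acta Math. \textbf{142} (1979), 221--274.

\bibitem{Pil} K.~M. Pilgrim, \emph{On the pullback relation on curves induced by a Thurston map}, arXiv:2102.12402.

\bibitem{RSY} K.~Rafi, N.~Selinger, and M.~Yampolsky, \emph{Centralizers in mapping class group and decidability of Thurston equivalence}, arXiv:1902.02645.

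\bibitem{Sel} N.~Selinger, \emph{Thurston's pullback map on the augmented Teichm\"uller space and applications}, Invent. Math. \textbf{189} (2012), 111--142.

\bibitem{SY} N.~Selinger and M.~Yampolsky, \emph{Constructive geometrization of Thurston maps and decidability of Thurston equivalence}, arXiv:1310.1492.

\end{thebibliography}

\end{document}
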